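\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Freeze-Tag Problem: How to Prune a Wake-Up Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{Freeze-Tag Problem (FTP)}, one awake robot must rouse a swarm of
sleeping robots as quickly as possible, and every robot it reaches joins in
the work. Arkin, Bender, Fekete, Mitchell, and Skutella gave a
polynomial-time approximation scheme (PTAS) for $L_p$ distances in any fixed
dimension $d$, with running time $O(n\log n+2^{\mathrm{poly}(1/\eps)})$.
Their proof rebalances an optimal wake-up tree along a heavy-path
decomposition.

We give a short, self-contained proof that only deletes nodes from the optimal
tree. The resulting algorithm runs in time
$O(n)+2^{O(\eps^{-d}\log(1/\eps))}$. In an independent section we also shorten
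the same authors' proof that the FTP is strongly NP-hard on weighted stars.
\end{abstract}

{\bf AMS-Classification:} 68Q25, 68U05, 68W25, 90B35.

\section{Introduction}

Suppose that $n$ robots are scattered in a metric space, and that only one of
them is switched on. A robot that is on moves at unit speed and can switch on
any robot whose position it reaches. The \emph{Freeze-Tag Problem (FTP)} asks
for a schedule of minimum \emph{makespan}, the time by which the whole swarm
is awake.

The problem is due to Arkin, Bender, Fekete, Mitchell, and
Skutella~\cite{ABFMS}. Their paper culminates in a nearly linear-time PTAS for
geometric instances \cite[Theorem~27]{ABFMS}. Our main purpose is to give a
simpler proof of that theorem.

\paragraph{Related Work.}
The PTAS of~\cite{ABFMS} lays a grid of \emph{pixels} over the robots, finds a
coarse schedule by exhaustive search, and finishes each pixel with a
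constant-factor algorithm. We keep this outline. The original analysis has two
substantial ingredients. One is the constant-factor algorithm, which relies on
$\Theta$-graph spanners. The other is a theorem that makes any wake-up tree
\emph{pseudo-balanced}, with $O(\log^2 n)$ nodes on each path, at a small cost
in makespan. It is proved by cutting heavy paths into short pieces and
rescheduling each piece with two recursive strategies.

Moezkarimi and Bagheri~\cite{MB} gave a PTAS for two sources, and Rajabi-Alni,
Bagheri, and Minaei-Bidgoli~\cite{RBM} used pseudo-balanced trees for robots in
polygons. The recent account by Bonichon et al.~\cite{Return} quotes the PTAS
with its original running time, and we are not aware of a published
simplification. Linear-time constant-factor algorithms in the plane are due to
Najafi Yazdi et al.~\cite{YBMK} and to Bonichon, Casteigts, Gavoille, and
Hanusse~\cite{BCGH}. Our subroutine in Section~\ref{sec:cube} is in the spirit
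of the splitting and heap strategies of~\cite{BCGH}, with boxes in place of
cones.

The FTP is strongly NP-hard on weighted stars \cite[Theorem~9]{ABFMS}. Abel,
Akitaya, and Yu~\cite{AAY} proved NP-hardness in the Euclidean plane, and
Pedrosa and de Oliveira Silva~\cite{PS} treat the other planar $L_p$ distances.

\paragraph{Intuition.}
Rounding positions to a grid introduces an error on every edge of a wake-up
tree, and a path may have very many edges. This is what pseudo-balancing was
designed to overcome. However, one idle robot can finish a whole pixel almost
at once. If a schedule leaves robots idle at two nodes of the same pixel, we
may therefore skip one of these nodes. When nothing more can be skipped, the
tree has at most twice as many nodes as there are pixels. So small a tree can
safely be rounded to a second, finer grid.

The count is the familiar one that bounds the number of branch points of a
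Steiner tree. What needs care is that an unfinished pixel must keep an idle
robot. Merely visiting the pixel is not enough, since both robots at the
visited node may be needed elsewhere.

\subsection{Summary of Results}

\begin{itemize}
\item We give a $(1+\eps)$-approximation for the FTP under any $L_p$ metric in
any fixed dimension $d$, with running time
$O(n)+2^{O(\eps^{-d}\log(1/\eps))}$ (Theorem~\ref{thm:ptas}). The proof uses
no outside results. Table~\ref{tab:compare} compares it with the original.
\item We reprove strong NP-hardness on stars with one robot per leaf, using a
single averaging argument (Theorem~\ref{thm:star}). The edge lengths can be
taken nearly equal.
\end{itemize}

\noindent
The remaining results of~\cite{ABFMS} on stars and general graphs are not
revisited here.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
 & Arkin et al.~\cite{ABFMS} & This paper\\
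\hline\hline
Finishing a pixel & spanners, Voronoi methods & bisection (Sec.~\ref{sec:cube})\\
Limiting rounding error & pseudo-balanced trees & node deletion (Sec.~\ref{sec:skeleton})\\
Dependence on $n$ & $O(n\log n)$ & $O(n)$, using the floor function\\
\hline
\end{tabular}
\caption{The two proofs of the geometric PTAS.}
\label{tab:compare}
\end{table}

\subsection{Preliminaries}

Let $R=\{v_0,\ldots,v_{n-1}\}$, $n\ge2$, be the robots, where $v_0$ is the awake
\emph{source}. Different robots may have the same position. We use the standard
formulation of the FTP by trees. A \emph{wake-up tree} is a tree on a subset of
$R$, rooted at $v_0$, in which the root has at most one child and every other
node has at most two. The length of an edge is the distance between its ends,
and the \emph{makespan} is the greatest length of a path from the root. The FTP
asks for a wake-up tree on all of $R$ with the least possible makespan $t^*$.

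We call a node \emph{open} if it is not the root and has at most one child. Of
the two robots that meet at an open node, at least one stays idle, so a further
subtree can be attached there.

Running times refer to a real RAM with unit-cost distance evaluation and floor
function; neither is essential, as we note after Theorem~\ref{thm:ptas}.
Constants in $O(\cdot)$ depend only on $d$. Cubes are axis-parallel, and
logarithms are binary.

\section{Freeze-Tag in Fixed Dimension}

Throughout this section the robots lie in $\mathbb{R}^d$, with an $L_p$ metric,
$1\le p\le\infty$. We first show how to finish a pixel, then how to prune an
optimal tree, and finally how to search for the pruned tree.

\subsection{Awakening a Cube}
\label{sec:cube}

\begin{lemma}
\label{lem:cube}
Suppose that one awake robot and $k\ge1$ sleeping robots lie in a given cube of
diameter $\Delta$. Then a wake-up tree for them with makespan at most
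$(2d+2)\Delta$ can be computed in time $O(k)$.
\end{lemma}

\begin{proof}
Let $h=\lceil\log(k+1)\rceil$ and $j=\lceil\log h\rceil$. Bisect the cube
recursively to depth $jd$, cycling through the $d$ coordinates and assigning
robots on a cut to one fixed side. A box at depth $i$ has diameter at most
$\Delta\,2^{-\lfloor i/d\rfloor}$. Call the boxes at depth $jd$ \emph{buckets}.
There are at most $(2h)^d$ of them, each of diameter at most $\Delta/h$.

Working from the top down, we build for each box a binary tree on those of its
sleeping robots that have not been used yet. If there are none, the tree is
empty. If the box is a bucket, we take any balanced binary tree on them; it has
at most $h$ levels. Otherwise we make any one of them the root, and take the
trees of the two halves as its subtrees. Finally, we attach the tree of the
whole cube to the awake robot.

A path from the awake robot consists of a first edge, then at most one edge
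inside a box of depth $i$ for each $i<jd$, and then fewer than $h$ edges inside
a bucket. Its length is at most
\[
\Delta+d\Delta\left(1+\tfrac12+\tfrac14+\cdots\right)+h\cdot\frac{\Delta}{h}
=(2d+2)\Delta .
\]
To implement this, we distribute the robots into buckets, and find an unused
robot in each of the $O(h^d)$ boxes by scanning its buckets. The total time is
$O(k+h^{2d})=O(k)$.
\end{proof}

\subsection{Skeletons}
\label{sec:skeleton}

Suppose that the sleeping robots are partitioned into $N$ classes, called
\emph{pixels}, some of which may be empty. We call a wake-up tree a
\emph{skeleton} if every pixel either has all of its robots in the tree or
contains an open node of the tree. The next lemma takes the place of
pseudo-balancing.

\begin{lemma}
\label{lem:skeleton}
There is a skeleton with at most $2N$ nodes and makespan at most~$t^*$.
\end{lemma}

\begin{proof}
An optimal tree on $R$ is a skeleton. Among all skeletons of makespan at most
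$t^*$, choose one with the fewest nodes.

Suppose that some pixel contains two open nodes $u$ and $w$. Delete $u$, and
attach its child, if it has one, to its parent. By the triangle inequality, the
makespan does not increase. No node's number of children increases, so all open
nodes other than $u$ remain open. In particular, the pixel of $u$ still has the
open node $w$. We have obtained a smaller skeleton, a contradiction.

Hence there are at most $N$ open nodes, and these include all leaves. The
number of nodes with two children is one less than the number of leaves.
Counting the root, there are at most $N+(N-1)+1=2N$ nodes.
\end{proof}

\subsection{PTAS}

Let $0<\eps\le1/2$. Unless all robots have the same position, in which case
every tree is optimal, we translate and scale so that they lie in $[0,1]^d$ and
two of them differ by $1$ in some coordinate. One of these two is at distance
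at least $1/2$ from $v_0$, so $t^*\ge1/2$. Put
\[
m=\lceil 4d(d+3)/\eps\rceil\qquad\text{and}\qquad N=m^d .
\]
Cut the unit cube into $N$ congruent cubes, the pixels. They have diameter
$\Delta\le d/m$. Cut each pixel into $N^d$ congruent cubes, the
\emph{subpixels}, of diameter $\Delta/N$. Assign each sleeping robot to one
subpixel containing it, and thereby to a pixel. The algorithm has three steps.

\begin{enumerate}
\item In each subpixel, \emph{mark} $2N$ sleeping robots, or all of them if
there are fewer.
\item Enumerate the wake-up trees that have at most $2N$ nodes and use only
$v_0$ and marked robots. Among those that are skeletons, select one of least
makespan.
\item In each pixel with robots outside this skeleton, choose an open node, and
awaken those robots from it by Lemma~\ref{lem:cube}.
\end{enumerate}

Little is lost by restricting the search to marked robots:

\begin{lemma}
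\label{lem:round}
Step~2 finds a skeleton of makespan at most $t^*+4\Delta$.
\end{lemma}

\begin{proof}
Take the skeleton of Lemma~\ref{lem:skeleton}. Each subpixel has at least as
many marked robots as it has non-root nodes of this skeleton. We can therefore
replace the non-root nodes by distinct marked robots from the same subpixels,
keeping the shape of the tree. Each pixel retains its number of nodes and its
number of open nodes, so the result is again a skeleton. A path has fewer than
$2N$ edges, and each of them grows by at most $2\Delta/N$.
\end{proof}

This gives the main result.

\begin{theorem}
\label{thm:ptas}
For every fixed $d$, every $1\le p\le\infty$, and every $0<\eps\le1/2$, the FTP
in $\mathbb{R}^d$ with $L_p$ distances can be approximated within a factor of
$1+\eps$ in time $O(n)+2^{O(m^d\log m)}$, where $m=O(1/\eps)$.
\end{theorem}

\begin{proof}
Step~3 gives one new child to each chosen open node, so the output is a wake-up
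tree on all of $R$. A path from the root enters at most one of the attached
trees. By Lemmas~\ref{lem:round} and~\ref{lem:cube}, the makespan is at most
\[
t^*+4\Delta+(2d+2)\Delta\;\le\;t^*+\frac{2d(d+3)}{m}\;\le\;t^*+\frac{\eps}{2}
\;\le\;(1+\eps)\,t^* .
\]

Step~1 takes time $O(n+N^{d+1})$, including a count of the robots in each
pixel, and marks at most $2N^{d+2}$ robots. A tree in Step~2 is described by a
list of fewer than $2N$ marked robots, each with the index of its parent. There
are thus at most $(2N^{d+2}\cdot2N)^{2N}=2^{O(N\log N)}$ trees. Given the pixel
counts, each is tested and evaluated in time polynomial in $N$. Step~3 takes
time $O(n)$.
\end{proof}

Without the floor function, we locate the robots in subpixels and buckets by
binary search. This costs $O(n\log m+n\log n)=O(n\log n+m\log m)$, which is
within the time bound of~\cite{ABFMS}. It also suffices to compute distances to
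within $\Delta/N$ in Step~2. The makespan of the selected skeleton then grows
by at most $4\Delta$, and doubling $m$ compensates for this.

\section{NP-Hardness on Star Graphs}

Now let the source be at the center of a weighted star, with one robot $v$
asleep at the end of each edge, and let $\ell(v)$ be the length of that edge.
If $v_0,u_0,\ldots,u_j$ is a path in a wake-up tree, we say that $u_j$ is on
\emph{level} $j$. It is awakened at time
\begin{equation}
\label{eq:time}
2\ell(u_0)+\cdots+2\ell(u_{j-1})+\ell(u_j).
\end{equation}

The reduction below takes its source problem, its padding, and its five
families of edges from~\cite{ABFMS}. There, the structure of a feasible
schedule is derived by a sequence of counting and exchange arguments. We
instead add a common constant to all edge lengths. This fixes the shape of the
tree, after which one sum determines where each family lies. Summing the
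deadline constraints to force equality at pairs of leaves is also a step
in~\cite{PS}.

\begin{theorem}
\label{thm:star}
The FTP on weighted stars with one sleeping robot per leaf is strongly NP-hard.
For every fixed $\eta>0$, this remains true if all edge lengths are within a
factor $1+\eta$ of each other.
\end{theorem}

\begin{proof}
We reduce from \textsc{Numerical 3-Dimensional Matching}, which is strongly
NP-complete \cite[Problem SP16]{GJ}.

\smallskip\noindent
{\bf Instance:} Positive integers $D$ and $a_i,b_i,c_i$ $(1\le i\le q)$ with
$\sum_i(a_i+b_i+c_i)=qD$.

\noindent
{\bf Question:} Can the three lists be reordered so that $a_i+b_i+c_i=D$ for
all $i$?

\smallskip
We may assume that all entries are at most $D-2$, as otherwise the answer is
no. Appending $D-2$, $1$, $1$ to the three lists does not change the answer,
because $D-2$ can only be matched with two ones. So we may also assume $q=2^K$.

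Let $M>7D$ be an integer. The star has $8q-1=2^{K+3}-1$ edges, of lengths
$\ell(v)=M+w(v)$, where the \emph{weights} $w(v)$ are as follows.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
Intended level & Number & Weights $(1\le i\le q)$\\
\hline\hline
$0,\ldots,K-1$ & $q-1$ & $0$\\
$K$ & $q$ & $a_i$\\
$K+1$ & $2q$ & $3D+b_i$, and $q$ \emph{dummies} of weight $2D$\\
$K+2$ & $4q$ & $6D+2c_i$ and $10D-2a_i$, twice each\\
\hline
\end{tabular}
\end{center}
Every weight in a row is smaller than every weight in the next row. The
deadline is $L=(2K+5)M+14D$.

By~\eqref{eq:time}, a node on level $K+3$ would be awakened no earlier than
$(2K+7)M>L$. To meet the deadline, the sleeping robots must therefore form the
complete binary tree with levels $0,\ldots,K+2$. In such a tree, define the
\emph{excess} of a leaf as its awakening time minus $(2K+5)M$. The deadline is
met exactly if all $4q$ excesses are at most $14D$.

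In the sum of the excesses, a weight on level $j\le K+1$ has coefficient
$2^{K+3-j}$, and a weight on level $K+2$ has coefficient $1$. These coefficients
strictly decrease with the level, so swapping a weight with a smaller one on a
deeper level decreases the sum. The sum is thus minimal exactly when all
weights are on their intended levels, and it then equals
\[
\sum_i\Bigl(8a_i+4(5D+b_i)+2(16D+2c_i-2a_i)\Bigr)=4qD+52qD=4q\cdot14D .
\]
Hence the deadline is met if and only if all weights are on their intended
levels and every excess is exactly $14D$. The latter condition says that, for a
node $x$ on level $K+1$ whose parent has weight $a$,
\begin{itemize}
\item[(i)] if $x$ is a dummy, both of its children have weight $10D-2a$;
\item[(ii)] if $x$ has weight $3D+b$, both of its children have weight
$6D+2(D-a-b)$.
\end{itemize}

If $a_i+b_i+c_i=D$ for all $i$, we give the node of weight $a_i$ one dummy child
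and one child of weight $3D+b_i$. The leaves required by (i) and (ii) are then
precisely those available.

Conversely, suppose that the deadline is met. The weights required by (i)
exceed $8D$, and those required by (ii) are less than $8D$. So the children of
the dummies are exactly the leaves of weights $10D-2a_i$. By~(i), the parent
weights of the dummies form the multiset $\{a_1,\ldots,a_q\}$. Every node on
level $K$ has two children, so the parent weights of the other $q$ nodes on
level $K+1$ form this multiset too. The children of these $q$ nodes are the
leaves of weights $6D+2c_i$, in equal pairs. By~(ii), the corresponding $q$
values $D-a-b$ form the multiset $\{c_1,\ldots,c_q\}$. This is the required
matching.

Finally, all weights are less than $10D$, so $M=10D\lceil1/\eta\rceil$ gives the
claimed ratio of edge lengths. All numbers are polynomial in $q$ and $D$.
\end{proof}

\section{Conclusion}

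The geometric PTAS rests on one observation: a schedule needs to leave an idle
robot at only one node of each unfinished pixel. Pruning the other open nodes
does not increase the makespan, and leaves a tree whose size is bounded
independently of $n$. Two questions suggest themselves.
\begin{enumerate}
\item Can the search for a skeleton be done in time $2^{o(\eps^{-d})}$?
\item Lemma~\ref{lem:skeleton} holds for any partition of any metric space. Can
it help with the conjecture of Arkin et al.\ that there is a PTAS for stars
with unequal numbers of robots at the leaves?
\end{enumerate}

\end{document}
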